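\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\up}{{\underline p}}
\newcommand{\op}{{\bar p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Traveling waves for homogeneous fragmentations:\\ monotonicity, uniqueness and slow speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berestycki, Harris and Kyprianou [\emph{Ann.\ Appl.\ Probab.} \textbf{21} (2011) 1749--1794] proved that, for an interval of speeds, the FKPP equation of a conservative homogeneous fragmentation has a unique traveling wave in a certain class of monotone functions. We show that, for every dislocation measure and every nonzero speed, all solutions with values in $[0,1]$ are monotone. Together with the work of Alsmeyer, Biggins and Meiners [\emph{Ann.\ Probab.} \textbf{40} (2012) 2069--2105], this classifies the waves, with no side condition, at all nonzero speeds in or above that interval. We then treat the remaining slow speeds. We settle them when the number of fragments per dislocation is bounded, and prove that in general existence is not determined by the Laplace exponent and that there can be a continuum of waves with the same speed. The last construction answers a question of Alsmeyer and Meiners on the smoothing transform.
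\end{abstract}

\section{Introduction and main results}

\subsection{Homogeneous fragmentations and their speeds}

A homogeneous fragmentation $X(t)=(X_1(t),X_2(t),\ldots)$ describes a unit mass whose pieces break up independently, at rates which do not depend on their sizes; see \cite{B06}. We consider the conservative case without erosion. A piece then splits in the proportions $s$ at rate $\nu(ds)$, where the dislocation measure $\nu\neq0$ lives on $\nabla_1=\{s_1\ge s_2\ge\cdots\ge0,\ \sum_i s_i=1\}$, does not charge $(1,0,\ldots)$, and satisfies $\int(1-s_1)\nu(ds)<\infty$. Nothing else is assumed unless stated. Sums and products over fragments always run over those of positive mass.

Put
\[
\Phi(p)=\int\Bigl(1-\sum_i s_i^{p+1}\Bigr)\nu(ds)\in[-\infty,\infty),\qquad c_p=\frac{\Phi(p)}{p+1}\quad(p\ne-1),\qquad c_{-1}=-\infty,
\]
and
\[
\up=\inf\{p>-1:\Phi(p)>-\infty\}\in[-1,0],\qquad \alpha=\up+1 .
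\]
On $(\up,\infty)$ the function $c_p$ increases strictly from $c_\up\le0$ to its maximum, attained at some $\op>0$, and then decreases \cite{BR}. We also write $S_\theta(s)=\sum_{i\ge2}s_i^\theta$.

\subsection{Traveling waves without side conditions}

\begin{definition}
A \emph{wave} of speed $c$ is a nonconstant $C^1$ function $\psi:\R\to[0,1]$ such that
\begin{equation}\label{TW}
-c\psi'(x)+\int\Bigl\{\prod_i\psi(x-\log s_i)-\psi(x)\Bigr\}\nu(ds)=0,\qquad x\in\R .
\end{equation}
A Borel function $\psi:\R\to[0,1]$ is a \emph{martingale function} of speed $c$ if, for each $x$, the process $\prod_i\psi(x-\log X_i(t)-ct)$ is a martingale.
\end{definition}

Neither monotonicity nor limits at infinity are part of this definition. For $p>-1$ with $\Phi(p)$ finite, let $W(t,p)=e^{t\Phi(p)}\sum_iX_i(t)^{p+1}$ be the additive martingale. Let $\Delta_p$ be its limit when $p<\op$, let $\Delta_\op$ be the limit of the derivative martingale $-\partial_pW(t,\op)$, and set
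\[
\psi_p(x)=\E\exp\{-e^{-(p+1)x}\Delta_p\}.
\]
The main theorem of Berestycki, Harris and Kyprianou \cite{BHK} assumes $\up<0$ and $p\in(\up,\op]$. It identifies $\psi_p$, up to translation, as the only wave and the only martingale function of speed $c_p$ among the $C^1$ functions which increase from $0$ to $1$ and for which $e^{(p+1)x}(1-\psi(x))$ also increases.

Let $\mathcal P=[\up,\op]$ if $\up>-1$ and $\Phi'(\up+)<\infty$, and let $\mathcal P=(\up,\op]$ otherwise.

\begin{theorem}\label{T1}
Let $c\ne0$.
\begin{itemize}
\item[(i)] Every wave and every nonconstant martingale function of speed $c$ is monotone, and its two limits are $0$ and $1$.
\item[(ii)] Suppose that $c=c_p$ with $p\in\mathcal P$. For a nonconstant Borel function $\psi:\R\to[0,1]$ the following are equivalent: $\psi$ is a wave of speed $c$; $\psi$ is a martingale function of speed $c$; $\psi$ is a translate of $\psi_p$.
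\item[(iii)] Suppose that $c>c_\op$. There is a wave of speed $c$ if and only if $c\ge c_p$ for some $p<-1$. It is then decreasing and unique up to translation.
\end{itemize}
\end{theorem}

\subsection{Slow speeds}

The speeds left over are $c<c_\up$, together with $c=c_\up$ when $\Phi'(\up+)=\infty$. We call them \emph{slow}. They include the case left open in \cite[Remark 1]{BHK}. We consider two conditions. In the first, $R_f(s)=\sum_{i\ge2}f(s_i)$.
\begin{itemize}
\item[(H)] There is a constant $C$ such that $\nu(R_f^2)\le C\,\nu(R_f)\,(\nu(R_f)+f(1))$ for all nondecreasing $f:[0,1]\to[0,1]$ vanishing near $0$.
\item[(F)] For some $\theta\in(0,\alpha)$ we have $S_\theta<\infty$ $\nu$-a.e.\ and $\nu(1\wedge S_\theta)<\infty$.
\end{itemize}
Condition (H) holds if the number of fragments per dislocation is bounded, and so for every binary fragmentation. It also holds if $\nu$ has finite support. When $\alpha>0$, condition (F) holds if $\nu$ is finite and each dislocation produces finitely many fragments.

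\begin{theorem}\label{T2}
\begin{itemize}
\item[(i)] Assume (H). There is no wave of speed $c<c_\up$. If $-\infty<c_\up<0$, the waves of speed $c_\up$ are exactly the translates of $\psi_\up$, whether or not $\Phi'(\up+)$ is finite.
\item[(ii)] Assume (F). There is a wave of every speed $c\le c_\op$.
\end{itemize}
\end{theorem}

One might hope that in general $\Phi$ determines the set of speeds, and that there is at most one wave per speed up to translation. Both statements are false.

\begin{theorem}\label{T3}
\begin{itemize}
\item[(i)] For each $\alpha\in(0,1)$ there are two finite dislocation measures with the same $\Phi$, for which $\up=\alpha-1$ and $c_\up>-\infty$, such that the first has a wave at every speed $c\le c_\up$ and the second at none of these speeds.
\item[(ii)] For each $\alpha\in(0,1]$ there is a finite dislocation measure, carried by finite partitions, with the following properties. We have $\up=\alpha-1$, $c_\up>-\infty$, and $W(t,\up)$ is uniformly integrable. For every $c\le c_\up$ and every $\theta>\alpha$ there is a random variable $W_{\theta,c}\in(0,\infty)$ such that
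\[
\psi^{\theta,c}(x)=\E\exp\{-e^{-\theta x}W_{\theta,c}\}
\]
is both a wave and a martingale function of speed $c$. For fixed $c$, no two of these functions are translates of each other. For $c=c_\up$, none is a translate of $\psi_\up$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{C1}
There is an integer-valued random variable $N\ge2$, with $\log N$ nonlattice, such that the equation
\[
\zeta\overset{d}{=}N\min(\zeta_1,\ldots,\zeta_N),
\]
where the $\zeta_i$ are independent copies of $\zeta$ and independent of $N$, has a continuum of nonexponential solutions on $(0,\infty)$, no two of which differ by a scale factor.
\end{corollary}

\begin{rem}
The restriction $c\neq0$ in Theorem \ref{T1} cannot be dropped. If $\nu=\delta_{(1/2,1/2)}$, then $\exp\{-h(x)e^{-x}\}$ solves \eqref{TW} with $c=0$ for every smooth positive $h$ of period $\log2$. We do not classify the nonmonotone solutions of speed $0$. Nor do we give a necessary and sufficient condition on $\nu$ for existence at slow speeds. Theorem \ref{T3}(i) shows that no such condition can be expressed through $\Phi$.
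\end{rem}

\section{Discussion}

\subsection{The smoothing transform and earlier work}

Traveling waves for branching L\'evy processes of finite activity go back to Kyprianou \cite{K99}. The strongest related results since \cite{BHK} concern the equation
\begin{equation}\label{ST}
f(t)=\E\prod_jf(tT_j),\qquad t\ge0,
\end{equation}
where $(T_j)$ is a finite or countable random family of positive numbers. We shall use the following result of Alsmeyer, Biggins and Meiners \cite[Proposition 2.1, Theorems 2.2 and 3.1]{ABM}. The family is called nongeometric if there is no $r>1$ such that almost surely all the $T_j$ lie in $r^{\mathbb Z}$.

\begin{theorem}[\cite{ABM}]\label{TABM}
Let $(T_j)$ be nongeometric. Suppose that, for some $a>0$, we have $\E\sum T_j^a=1<\E\sum T_j^\beta$ for all $\beta\in[0,a)$, and that one of the following holds:
\begin{itemize}
\item[(a)] $\E\sum T_j^a\log T_j\in(-\infty,0)$ and $\E(\sum T_j^a)\log^+(\sum T_j^a)<\infty$;
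\item[(b)] $\E\sum T_j^\beta<\infty$ for some $\beta\in[0,a)$.
\end{itemize}
Suppose also that $\varphi(t^a)$ solves \eqref{ST} for the Laplace transform $\varphi$ of some law on $[0,\infty)$ other than $\delta_0$; such a $\varphi$ exists if the family is almost surely finite. Then $(1-\varphi(t))/t$ is slowly varying at $0$. The nonincreasing solutions $f:[0,\infty)\to[0,1]$ of \eqref{ST} which have $f(0)=f(0+)=1$ and take a value in $(0,1)$ are exactly the functions $\varphi(ht^a)$, $h>0$.
\end{theorem}

Alsmeyer and Mallein \cite{AMa} gave a simpler approach and weakened the moment conditions in the boundary case. Uniqueness \emph{among monotone functions} for $p\in(\up,\op]$ should therefore be attributed to \cite{ABM}, whose last section also admits a restricted class of nonmonotone functions. The main new point in Theorem \ref{T1} is part (i), which requires no moment condition and no regularity.

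At slow speeds Theorem \ref{TABM} does not apply: either there is no exponent $a$, or both (a) and (b) fail. Liu \cite{Liu} obtained solutions of \eqref{ST} in such situations by truncation, for almost surely finite families. Theorem \ref{T2}(ii) extends his idea to infinite activity and infinitely many fragments. Alsmeyer and Meiners \cite[Remark 4.6(b)]{AMe} asked whether \eqref{ST} can have monotone solutions other than the usual Weibull mixtures when the additive martingale is uniformly integrable. Corollary \ref{C1}, in which $T_j=1/N$ for $j\le N$ and that martingale is constant, shows that it can. In particular, the finiteness of $\E\sum T_j^a\log T_j$ cannot be removed from (a), or from the corresponding theorem of \cite{AMa}.

\subsection{Additive martingales}\label{Sadd}

We use the following known facts. For $p\in(\up,\op]$ the limit $\Delta_p$ exists and lies in $(0,\infty)$, and $\E\Delta_p=1$ if $p<\op$ \cite{BR}. Moreover, $\psi_p$ is a martingale function of speed $c_p$. This is shown in the proof of Theorem 3 of \cite{BHK}, where the hypothesis $\up<0$ plays no role. For $p=\op$ one may also apply \cite{AMa} to the skeletons $(X(nt),n\ge0)$.

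\subsection{Idea of the proofs}

To prove monotonicity, we compare $u=1-\psi$ with the largest multiple $\rho u(\cdot+h)$, $\rho\le1$, which lies below it. The difference turns out to satisfy a Harnack inequality along the points hit by a L\'evy process, and this forces $\rho=1$. The argument is in the spirit of the classical proofs of the Choquet--Deny theorem and of the sliding method. For monotonicity and uniqueness in other nonlocal monostable equations, with prescribed limits at infinity, see Chen and Guo \cite{CG} and Carr and Chmaj \cite{CC}.

For nonuniqueness, we use dislocations of types $k=1,2,\ldots$, which become very rare and very prolific as $k$ grows. The rates are tuned so that the largest fragments to undergo a dislocation of type $k+1$ come from dislocations of type $k$, and so that a law of large numbers links the two types. Consequently the sum of the $\theta$th powers of the sizes at which type $k$ occurs converges after normalization, for \emph{every} $\theta>\alpha$. Each limit gives a different wave.

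\subsection{Organization of the paper}

Section \ref{Smild} derives an identity shared by waves and martingale functions, and Section \ref{Smono} shows that its solutions are monotone. Section \ref{Send} treats the additive martingale at $\up$. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S1}, \ref{S2} and \ref{S3}. Throughout, $u=1-\psi$.

\section{The locally largest fragment}\label{Smild}

Follow the largest piece at each dislocation. By the Poissonian construction of $X$ (see \cite{B06,B16}), the dislocations met along the way form a Poisson point process $(r,s(r))$ of intensity $dr\,\nu(ds)$. Given this process, the detached pieces start independent fragmentations, and these account for all the other fragments. Fix $c$ and define
\[
Y_t=-ct-\sum_{r\le t}\log s_1(r),\qquad K_t(x)=\prod_{r\le t}\prod_{i\ge2}\psi\bigl(x+Y_{r-}-\log s_i(r)\bigr).
\]
The L\'evy process $Y$ has bounded variation and no negative jumps. Its generator is
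\[
\mathcal Bf(x)=-cf'(x)+\int\{f(x-\log s_1)-f(x)\}\nu(ds),
\]
and $\mathcal Bf$ is continuous whenever $f$ is bounded and $C^1$. Equation \eqref{TW} reads $\mathcal B\psi=G$, where
\[
G(x)=\int\psi(x-\log s_1)\Bigl(1-\prod_{i\ge2}\psi(x-\log s_i)\Bigr)\nu(ds).
\]

\begin{definition}
A Borel function $\psi:\R\to[0,1]$ is a \emph{mild solution} if $\psi(x)=\E[K_t(x)\psi(x+Y_t)]$ for all $x\in\R$ and $t\ge0$.
\end{definition}

If $T\le t$ is a stopping time, we may condition at $T$ and apply this identity over the remaining time $t-T$. Hence a mild solution satisfies
\begin{equation}\label{stop}
\psi(x)=\E[K_T(x)\psi(x+Y_T)]\qquad\text{for every bounded stopping time }T.
\end{equation}

\begin{lemma}\label{Lmild}
Waves and martingale functions are mild solutions. Conversely, a strictly positive $C^1$ mild solution for which $G$ is finite and continuous solves \eqref{TW}.
\end{lemma}

\begin{proof}
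For a martingale function, condition the product at time $t$ on the point process $(r,s(r))$. The descendants of the $i$th piece detached at time $r$ contribute the factor $\psi(x+Y_{r-}-\log s_i(r))$. This gives the mild identity.

Now let $\psi$ be $C^1$ with $G$ finite and continuous, as is the case for a wave. Let $\tau$ be the exit time of $Y$ from $[-R,R]$. We claim that
\begin{equation}\label{ito}
\E[K_{t\wedge\tau}(x)\psi(x+Y_{t\wedge\tau})]-\psi(x)=\E\int_0^{t\wedge\tau}K_r(x)(\mathcal B\psi-G)(x+Y_r)\,dr .
\end{equation}
If only the dislocations with $s_1<1-\eps$ are kept in $K$ and $G$, then $K$ has finitely many jumps, and \eqref{ito} follows from the change of variables and compensation formulas. Letting $\eps\downarrow0$ proves the claim by bounded convergence.

For a wave the right-hand side vanishes, and we let $R\to\infty$. For a positive mild solution the left-hand side vanishes by \eqref{stop}, and letting $t\downarrow0$ in the mild identity gives $K_{0+}(x)=1$ almost surely. Dividing \eqref{ito} by $t$ and letting $t\downarrow0$ yields $\mathcal B\psi(x)=G(x)$.
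\end{proof}

Let $Z_0=Y_1$, and let $Z_1,Z_2,\ldots$ enumerate the points $Y_{r-}-\log s_i(r)$ with $r\le1$ and $i\ge2$. A mild solution satisfies
\begin{equation}\label{disc}
\psi(x)=\E\prod_j\psi(x+Z_j).
\end{equation}
For $\theta\in\R$ put
\[
\chi(\theta)=c\theta-\int(1-s_1^\theta)\nu(ds),\qquad \kappa(\theta)=\chi(\theta)+\nu(S_\theta)=c\theta-\Phi(\theta-1).
\]
Since $\E e^{-\theta Y_r}=e^{r\chi(\theta)}$, the compensation formula gives
\begin{equation}\label{m}
m(\theta):=\E\sum_je^{-\theta Z_j}=e^{\chi(\theta)}+\nu(S_\theta)\int_0^1e^{r\chi(\theta)}dr=1+\kappa(\theta)\int_0^1e^{r\chi(\theta)}dr .
\end{equation}
Thus $m-1$ has the sign of $\kappa$, and is finite exactly when $\kappa$ is. Note that $m(0)>1$.

When $c\ne0$, $Y$ is not compound Poisson, so its potential measure has no atoms \cite[Proposition I.15]{B96}. Hence the intensity of $(Z_j)_{j\ge1}$ has no atoms, and the families $(e^{-Z_j})$ and $(e^{Z_j})$ are nongeometric.

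\section{Monotonicity}\label{Smono}

In this section $c\ne0$. Let
\[
b=\int\log(1/s_1)\nu(ds)\in(0,\infty],\qquad T_y=\inf\{t\ge0:Y_t=y\},\qquad \pi(y)=\P(T_y<\infty),
\]
so that $\E Y_1=b-c$.

\begin{lemma}\label{Lhit}
The function $\pi$ is bounded away from $0$ on compact subsets of $[0,\infty)$ if $c<0$, and of $\R$ if $c>0$. If $c\ge b$, then $\pi=1$ on $(-\infty,0]$. If $c<b$, then $\sum_{j\ge1}\pi(jh)=\infty$ for every $h>0$.
\end{lemma}

\begin{proof}
If $c<0$, then $Y$ is a subordinator with positive drift, and $\pi$ is positive and continuous on $[0,\infty)$ \cite[Theorem III.5]{B96}. If $c>0$, then $\pi(-y)=e^{-\eta y}$ for $y\ge0$, where $\eta$ is finite and vanishes when $\E Y_1\le0$ \cite[Section VII.1]{B96}. In this case $Y$ also exceeds any given level with positive probability, and can then descend to any lower point. This proves the first two claims.

Let $I_j=[jh-h,jh]$ if $c<0$ and $I_j=[jh,jh+h]$ if $c>0$. By the first claim and the strong Markov property, $\P(Y\text{ visits }I_j)\le C\pi(jh)$ with $C$ independent of $j$. If $c<b$, then $Y_t\to\infty$, so $Y$ visits infinitely many of the $I_j$. The last claim follows from the Borel--Cantelli lemma.
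\end{proof}

\begin{lemma}\label{LH}
Let $\psi$ be a mild solution. For all $x,y\in\R$,
\begin{equation}\label{H1}
u(x)\ge\pi(y)u(x+y).
\end{equation}
If $\rho\in(0,1)$ and $h\in\R$ are such that $w:=u-\rho u(\cdot+h)\ge0$, then also
\begin{equation}\label{H2}
w(x)\ge\rho(1-\rho)\pi(y)w(x+y).
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{stop} with $T=T_y\wedge t$. Since $K_T\le1$, letting $t\to\infty$ gives \eqref{H1}.

For \eqref{H2}, let $z_0=Y_T$, and let $z_1,z_2,\ldots$ be the points $Y_{r-}-\log s_i(r)$ with $r\le T$ and $i\ge2$. Write $F(a)=1-\prod_{j\ge0}(1-a_j)$, and put $a_j=u(x+h+z_j)$ and $a'_j=u(x+z_j)$. By \eqref{stop},
\[
w(x)=\E[F(a')-\rho F(a)].
\]
We have $a'_j\ge\rho a_j$ for all $j$, and $a_0'=\rho a_0+w(x+z_0)$. Therefore
\[
F(a')\ge F(\rho a)+w(x+z_0)\prod_{j\ge1}(1-\rho a_j).
\]
Fix $a$. Under an auxiliary probability $Q$, let $n\le\infty$ be the number of successes in independent trials with success probabilities $a_0,a_1,\ldots$. Then
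\begin{align*}
F(\rho a)-\rho F(a)&=E_Q\bigl[1-(1-\rho)^n-\rho\one_{\{n\ge1\}}\bigr]\ge\rho(1-\rho)Q(n\ge2),\\
\prod_{j\ge1}(1-\rho a_j)&\ge E_Q(1-\rho)^n\ge(1-\rho)Q(n\le1).
\end{align*}
Since $0\le w\le1$, it follows that $F(a')-\rho F(a)\ge\rho(1-\rho)w(x+Y_T)$. Take expectations, restrict to $\{T_y\le t\}$, and let $t\to\infty$.
\end{proof}

\begin{proposition}\label{Pmono}
A nonconstant mild solution is nondecreasing if $c<b$ and nonincreasing if $c\ge b$. Its two limits are $0$ and $1$, and it is everywhere less than $1$.
\end{proposition}

\begin{proof}
If $c\ge b$, then \eqref{H1} and Lemma \ref{Lhit} give $u(x)\ge u(x-y)$ for $y\ge0$.

Suppose that $c<b$. Fix $h>0$, and let $\rho$ be the largest number in $[0,1]$ such that $\rho u(\cdot+h)\le u$. By \eqref{H1}, $\rho\ge\pi(h)>0$. Assume that $\rho<1$. By Lemma \ref{Lhit} there is a $J\ge1$ with $\pi(Jh)\ge2\rho^J$. Lemma \ref{LH} gives, for all $x$,
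\[
u(x)=\sum_{j=0}^{J-1}\rho^jw(x+jh)+\rho^Ju(x+Jh)\le Cw(x)+\tfrac12u(x),
\]
where $C\in[1,\infty)$ does not depend on $x$. Thus $\rho u(\cdot+h)\le(1-\frac1{2C})u$, which contradicts the maximality of $\rho$. Hence $\rho=1$ for every $h>0$, and $\psi$ is nondecreasing.

Let $\ell$ be the limit of $\psi$ at either end, and let $q>0$ be the probability that the point $Z_1$ exists. Keeping at most two factors in \eqref{disc} gives $\ell\le(1-q)\ell+q\ell^2$. So $\ell\in\{0,1\}$.

Finally, suppose that $u(x_0)=0$. If $c>0$, then $u\equiv0$ by \eqref{H1}. If $c<0$, then $u=0$ on $[x_0,\infty)$. Since $s_i\le1/2$ for $i\ge2$, we have $K_t(x)=1$ for $x\ge x_0-\log2$. For such $x$, $\psi(x)=\E\psi(x+Y_t)\to1$ as $t\to\infty$. Iterating, we again find $u\equiv0$, which is excluded.
\end{proof}

\begin{lemma}\label{Lnec}
Let $c>0$ and let $\psi$ be a nonconstant mild solution. Then $\kappa(\lambda)\le0$ for some $\lambda$ which is positive if $\psi$ is nondecreasing and negative if $\psi$ is nonincreasing.
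\end{lemma}

\begin{proof}
Suppose that $\psi$ is nondecreasing, and put $g=\log u$. By \eqref{H1} and Lemma \ref{Lhit}, $|g(x+y)-g(x)|$ is bounded uniformly in $x$ for $y$ in a compact set. We may therefore choose $R_k\to\infty$ with $-g(R_k)/R_k\to\lambda\in[0,\infty)$. For each $y$,
\[
\frac1{R_k}\int_0^{R_k}\{g(x+y)-g(x)\}dx=\frac1{R_k}\Bigl(\int_{R_k}^{R_k+y}g-\int_0^yg\Bigr)\longrightarrow-\lambda y .
\]
Fix $n$. Since $u(\infty)=0$, \eqref{disc} gives
\[
1+o(1)\ge\E\sum_{j\le n}\one_{\{|Z_j|\le n\}}e^{g(x+Z_j)-g(x)},\qquad x\to\infty.
\]
Average over $x\in[0,R_k]$, apply Jensen's inequality and Fatou's lemma, and then let $n\to\infty$. We obtain $m(\lambda)\le1$. So $\kappa(\lambda)\le0$, and $\lambda\ne0$ because $m(0)>1$. In the nonincreasing case, apply the same argument to $\psi(-x)$ and $(-Z_j)$.
\end{proof}

\section{The additive martingale at the endpoint}\label{Send}

\begin{lemma}\label{Lend}
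Suppose that $c_\up=-v\in(-\infty,0)$ and that
\begin{equation}\label{LlogL}
\nu(S_\alpha\log^+S_\alpha)<\infty .
\end{equation}
Then $W(t,\up)$ is uniformly integrable and $\psi_\up$ is a nonconstant martingale function of speed $c_\up$. Condition \eqref{LlogL} holds if $\Phi'(\up+)<\infty$, and also under (H).
\end{lemma}

\begin{proof}
By monotone convergence from $p>\up$, we have $\E\sum_iX_i(t)^\alpha=e^{\alpha vt}$. Put $D(s)=\sum_js_j^\alpha-1$, so that $0\le D\le S_\alpha$ and $\nu(D)=\alpha v$. The process $\sum_iX_i(t)^\alpha$ is nondecreasing. Its jumps at dislocations up to time $t$ have total mean $\int_0^t\alpha ve^{\alpha vr}dr=e^{\alpha vt}-1$, so they account for all of its increase.

Therefore $W(t,\up)-1$ is the compensated sum of jumps of size $y_i(t-)D(s)$, which occur at rate $\nu(ds)$ for each $i$. Here $y_i(t)=e^{-\alpha vt}X_i(t)^\alpha\le e^{-\alpha vt}$ and $\E\sum_iy_i(t)=1$. It follows that
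\[
\E\int_0^\infty\sum_i\nu\bigl(y_iD\wedge(y_iD)^2\bigr)dt\le\int_0^\infty\nu\bigl(S_\alpha(1\wedge e^{-\alpha vt}S_\alpha)\bigr)dt\le\frac{\nu(S_\alpha(1+\log^+S_\alpha))}{\alpha v}<\infty .
\]
The compensated jumps of size at most $1$ thus form an $L^2$-bounded martingale, and the others form a martingale of integrable total variation. Hence $W(t,\up)$ is uniformly integrable.

Fatou's lemma gives $\Delta_\up\ge\sum_iy_i(t)\Delta_\up^{(i)}$, where the $\Delta^{(i)}_\up$ are the independent copies attached to the fragments at time $t$. Both sides have mean $1$, so they are equal. Conditioning $\exp\{-e^{-\alpha x}\Delta_\up\}$ at time $t$ shows that $\psi_\up$ is a martingale function.

Jensen's inequality for the weights $s_i^\alpha/S_\alpha$, $i\ge2$, gives
\[
\sum_{i\ge2}\frac{s_i^\alpha}{S_\alpha}\log s_i^{1-\alpha}\le\log\frac{1-s_1}{S_\alpha}\le-\log S_\alpha .
\]
Hence $\nu(S_\alpha\log^+S_\alpha)\le(1-\alpha)\Phi'(\up+)$. Under (H), taking $f(s)=s^\alpha\one_{\{s\ge\eps\}}$ and letting $\eps\downarrow0$ gives $\nu(S_\alpha^2)<\infty$.
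\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S1}

Part (i) follows from Lemma \ref{Lmild} and Proposition \ref{Pmono}. For the other parts, note that $1-\sum_is_i^\theta<\theta\log(1/s_1)$ for $\nu$-a.e.\ $s$ and all $\theta\in\R$. Hence $c_\op<b\le c_p$ for all $p<-1$.

(ii) Take $T_j=e^{-Z_j}$ and $a=p+1$. With $f(t)=\psi(-\log t)$, equation \eqref{disc} becomes \eqref{ST}. We check the hypotheses of Theorem \ref{TABM}. Since $c_q<c_p$ for $-1<q<p$, \eqref{m} gives $m(a)=1<m(\beta)$ for $\beta\in[0,a)$. If $p>\up$, condition (b) holds. If $p=\up$, then $c<0$, all the $Z_j$ are positive, and
\[
\E\sum_jZ_je^{-\alpha Z_j}=-m'(\alpha+)=(\Phi'(\up+)-c)\int_0^1e^{r\chi(\alpha)}dr\in(0,\infty).
\]
Moreover $\sum_jT_j^\alpha\le1+\sum_{r\le1}S_\alpha(s(r))$. The last sum is infinitely divisible, and has a finite $x\log^+x$ moment by \eqref{LlogL} and \cite[Theorem 25.3]{Sato}. So condition (a) holds. Finally, $\psi_p$ is a martingale function by Section \ref{Sadd} and Lemma \ref{Lend}. It therefore solves \eqref{disc}, and we may take for $\varphi$ the Laplace transform of $\Delta_p$.

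Proposition \ref{Pmono} and Theorem \ref{TABM} now show that every nonconstant mild solution is a translate of $\psi_p$. It remains to see that $\psi_p$ is a wave. We have
\[
1-\psi_p(x)\le Ce^{-\theta x}\qquad\text{for some $\theta$ with }\nu(S_\theta)<\infty .
\]
For $p<\op$ we take $\theta=p+1$, since $\E\Delta_p=1$. For $p=\op$ we take $\theta=1$, by the slow variation in Theorem \ref{TABM}. Hence $G$ is finite and continuous by dominated convergence, and Lemma \ref{Lmild} applies.

(iii) If $c>c_\op$, then $\kappa(\lambda)>0$ for all $\lambda>0$. By Lemma \ref{Lnec}, any wave is nonincreasing and $\kappa(\lambda)\le0$ for some $\lambda<0$. The latter means that $c\ge c_p$ with $p=\lambda-1<-1$.

Conversely, suppose that $\kappa(\lambda)\le0$ with $\lambda<0$. Then $\nu(S_0)\le\nu(S_\lambda)<\infty$. So $\nu$ is finite, it is carried by finite partitions, and $(Z_j)$ is almost surely finite. The function $m$ is finite and continuous on $[\lambda,0]$, with $m(\lambda)\le1<m(0)$. Let $-a$ be the largest point of this interval at which $m=1$. Theorem \ref{TABM}, under condition (b), applies to $T_j=e^{Z_j}$ and $f(t)=\psi(\log t)$, and gives uniqueness up to translation.

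For existence, let $\gamma=\nu(\nabla_1)$. Let $\tau$ be exponential with rate $\gamma$, let $s$ be independent with law $\nu/\gamma$, and put $T'_i=e^{-c\tau}/s_i$. This finite family is nongeometric, and
\[
\E\sum_i(T_i')^\beta=1+\frac{\kappa(-\beta)}{\gamma+c\beta},\qquad\beta\ge0 .
\]
Theorem \ref{TABM} therefore provides a smooth decreasing function $\psi(x)=\varphi(e^{ax})$ such that
\begin{equation}\label{first}
\psi(x)=\int_0^\infty e^{-\gamma r}\int\prod_i\psi(x-cr-\log s_i)\,\nu(ds)\,dr .
\end{equation}
Substituting $y=x-cr$ and differentiating gives \eqref{TW}.\qed

\section{Slow speeds: proof of Theorem \ref{T2}}\label{S2}

In this section $c=-v<0$. By Proposition \ref{Pmono}, for any wave the function $u$ is positive and decreases to $0$. Equation \eqref{TW} reads
\begin{equation}\label{ueq}
vu'(x)+\int\{u(x-\log s_1)-u(x)\}\nu(ds)+G(x)=0 .
\end{equation}

\subsection{A uniform tail bound}

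\begin{lemma}\label{Ltail}
Let $\theta\in(0,1)$, $B\ge\int(1-s_1)\nu(ds)$ and $l\ge2$ satisfy
\begin{equation}\label{big}
\int\sum_{i\ge2}s_i^\theta\one_{\{s_i\ge1/l\}}\nu(ds)>4(v+B).
\end{equation}
Then every wave of speed $-v$ with $u(0)\le1/l$ satisfies $u(x)\le Ce^{-\theta x}$ on $\R$, where $C=1+(l+1)B/(v\theta)$.
\end{lemma}

\begin{proof}
At most $l(1-s_1)$ indices $i\ge2$ have $s_i\ge1/l$. For $x\ge0$, the corresponding terms $u(x-\log s_i)$ thus sum to at most $1$, and $\psi(x)\ge1/2$. Since $1-e^{-z}\ge z/2$ on $[0,1]$, we get
\[
G(x)\ge\frac14\int\sum_{i\ge2}u(x-\log s_i)\one_{\{s_i\ge1/l\}}\nu(ds),\qquad x\ge0 .
\]
Let $R>0$ and $I=\int_0^Re^{\theta x}u(x)dx$. For $0<s\le1$,
\[
\int_0^Re^{\theta x}u(x-\log s)dx\ge s^\theta I-(1-s^\theta)/\theta .
\]
Multiply \eqref{ueq} by $e^{\theta x}$ and integrate over $[0,R]$. Using $1-s_1^\theta\le1-s_1$ and \eqref{big}, we obtain
\[
0\ge\bigl[ve^{\theta R}u(R)-v-vI\bigr]-\bigl[BI+B/\theta\bigr]+\bigl[(v+B)I-lB/\theta\bigr].
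\]
This is the required bound at $R$. For $x\le0$ the bound is trivial.
\end{proof}

If $\theta<\alpha$, then $\nu(S_\theta)=\infty$, so \eqref{big} holds for large $l$.

\subsection{Proof of part (i)}

Let $\psi$ be a wave of speed $c=-v\le c_\up$. Then $\alpha>0$ and $\kappa(\alpha)\le0$. Fix $\theta\in(\alpha/2,\alpha)$ and put $\beta=2\theta>\alpha$. Lemma \ref{Ltail}, applied to a translate, gives $u(x)=O(e^{-\theta x})$.

We first linearize the equation. Let $H(x)=\int\sum_{i\ge2}u(x-\log s_i)\nu(ds)$. This function is nonincreasing, and $G\le H$. For $f(s)=u(x-\log s)\one_{\{s\ge\eps\}}$, the inequality $1-e^{-z}\ge z/(1+z)$ and the Cauchy--Schwarz inequality give
\[
G(x)\ge\psi(x)\,\nu\Bigl(\frac{R_f}{1+R_f}\Bigr)\ge\psi(x)\frac{\nu(R_f)^2}{\nu(R_f)+\nu(R_f^2)} .
\]
Apply (H) and let $\eps\downarrow0$. We find
\begin{equation}\label{GH}
G(x)\ge\frac{\psi(x)H(x)}{1+C(H(x)+u(x))},
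\end{equation}
where the right-hand side is read as $\psi(x)/C$ if $H(x)=\infty$. On the other hand, integrating \eqref{ueq} gives
\[
\int_{x-1}^xG(z)dz\le u(x-1)\Bigl(v+\int\bigl(1\wedge\log(1/s_1)\bigr)\nu(ds)\Bigr).
\]
Since $H$ is monotone, these two bounds imply that $H(x)=O(e^{-\theta x})$ as $x\to\infty$. Then \eqref{GH} gives $0\le H-G=O(e^{-\beta x})$ on some half-line $[x_0,\infty)$.

For a measure $\mu$ on $[0,\infty)$, write $\mu g(x)=\int g(x+y)\mu(dy)$ and $\hat\mu(\lambda)=\int e^{-\lambda y}\mu(dy)$. Let $U$ be the potential measure of the subordinator $Y$, and let $\mu$ be the convolution of $U$ with $\sum_{i\ge2}\nu(-\log s_i\in\cdot)$. Then $\mu$ has no atoms, and $\hat\mu(\lambda)=\nu(S_\lambda)/(-\chi(\lambda))$ for $\lambda>0$. So $\hat\mu$ is infinite to the left of $\alpha$ and strictly decreasing on $[\alpha,\infty)$. Moreover $\hat\mu(\alpha)\le1$, with equality only if $c=c_\up$.

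Since $\mathcal Bu=-G$ and $u(\infty)=0$, Dynkin's formula gives $u=UG$. Hence on $[x_0,\infty)$,
\[
\mu u=UH=u+r,\qquad 0\le r:=U(H-G)=O(e^{-\beta x}).
\]
As $\hat\mu(\beta)<1$, the positive function $h=u+\sum_{n\ge0}\mu^nr$ satisfies $h=u+O(e^{-\beta x})$ and $\mu h=h$ on $[x_0,\infty)$. (Equations with an error term of this kind were studied by Gu and Lau \cite{GL}.)

We now use the theorem of Lau and Rao \cite{LR}: if $\mu$ is a nonlattice $\sigma$-finite measure on $(0,\infty)$, then every nonnegative locally integrable solution of $\mu h=h$ on a half-line is either zero a.e., or equal a.e.\ to $ke^{-\lambda x}$ with $k>0$ and $\hat\mu(\lambda)=1$. This forces $\lambda=\alpha$ and $c=c_\up$. In particular there is no wave of speed $c<c_\up$. At $c=c_\up$, by continuity, every wave satisfies
\[
u(x)=ke^{-\alpha x}+O(e^{-\beta x}),\qquad x\to\infty,
\]
for some $k>0$.

Translate two waves of speed $c_\up$ so that their constants $k$ agree. Their difference $d$ then satisfies $|d(x)|\le C'e^{-\beta x}$ on $\R$. By \eqref{disc}, $|d(x)|\le\E\sum_j|d(x+Z_j)|$. Hence $|d(x)|\le C'm(\beta)^ne^{-\beta x}$ for all $n$. Since $\kappa(\beta)<0$, we have $m(\beta)<1$, and so $d=0$.

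Finally, Lemma \ref{Lend} shows that $\psi_\up$ is a nonconstant martingale function with $1-\psi_\up(x)\le e^{-\alpha x}$. As in Section \ref{S1}, it is a wave by Lemma \ref{Lmild}.\qed

\subsection{Proof of part (ii)}

The speeds $c\in(0,c_\op]$ are covered by Theorem \ref{T1}, and $\exp\{-e^{-x}\}$ is a wave of speed $0$. Let $c=-v<0$, take $\theta$ as in (F), and let $\nu_n$ be the restriction of $\nu$ to $\{S_\theta\le n\}$. Then $\nu_n\uparrow\nu$, and $\nu_n(S_\theta)$ is finite and tends to infinity. For large $n$, the intermediate value theorem gives $p_n\in(\theta-1,0)$ such that $\Phi_n(p_n)/(p_n+1)=c$, where $\Phi_n$ is the exponent of $\nu_n$. Theorem \ref{T1} provides a wave $\phi_n$ of speed $c$ for $\nu_n$. Its explicit form shows that $0\le\phi_n'\le1$.

Choose $B$ and $l$ so that the hypotheses of Lemma \ref{Ltail} hold for $\nu$, and hence for $\nu_n$ when $n$ is large. Translate $\phi_n$ so that $\phi_n(0)=1-1/l$. Then $1-\phi_n(x)\le Ce^{-\theta x}$ uniformly in $n$. A subsequence converges locally uniformly to a function $\psi$ with $\psi(0)=1-1/l$ and $\psi(\infty)=1$. When $S_\theta(s)<\infty$, the products $\prod_i\phi_n(x-\log s_i)$ converge to the corresponding product for $\psi$. Moreover,
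\[
\Bigl|\prod_i\phi_n(x-\log s_i)-\phi_n(x)\Bigr|\le\bigl(1\wedge\log(1/s_1)\bigr)+\bigl(1\wedge Ce^{-\theta x}S_\theta(s)\bigr).
\]
By dominated convergence, $\psi$ satisfies \eqref{TW} integrated over any bounded interval, and the integral term in \eqref{TW} is continuous in $x$. So $\psi$ is $C^1$ and is a wave.\qed

\section{Counterexamples: proof of Theorem \ref{T3}}\label{S3}

\subsection{Existence is not determined by $\Phi$}

Choose integers $k_j\ge0$, $j\ge1$, with $k_j\sim2^{\alpha j}j^{-3}$ and $\sum_jk_j2^{-j}=1$. To do so, take integer parts for large $j$ and zero otherwise, and then add the binary digits of the missing mass. Let $s^*$ have $k_j$ pieces of mass $2^{-j}$ for each $j$, and let $e(j)$ be the partition into $2^j$ equal pieces. Set
\[
\nu_0=\sum_{k\ge1}k^{-2}2^{(\alpha-1)2^k}\delta_{e(2^k)},\qquad \nu'=\nu_0+\sum_jk_j2^{-j}\delta_{e(j)},\qquad \nu''=\nu_0+\delta_{s^*}.
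\]
The measures $\nu'$ and $\nu''$ have the same total mass $\gamma$, and they give the same measure
\[
\Lambda(dy)=e^{-\alpha y}\sum_{i\ge1}\nu(-\log s_i\in dy).
\]
Indeed $\Lambda=\Lambda_0+\Lambda_*$, where $\Lambda_0$ has mass $k^{-2}$ at $2^k\log2$ and $\Lambda_*$ has mass $k_j2^{-\alpha j}\sim j^{-3}$ at $j\log2$. So they have the same $\Phi$. Since $\Lambda$ is finite and has no exponential moments, $\up=\alpha-1$ and $c_\up\in(-\infty,0)$. The measure $\nu'$ satisfies (F), and so has waves at all speeds $c\le c_\up$.

Suppose that $\nu''$ has a wave of speed $-v\le c_\up$. This inequality means that $\gamma+v\alpha\ge\Lambda(\R)$. With $L(x)=e^{\alpha x}u(x)$, equation \eqref{TW} becomes
\begin{equation}\label{Leq}
(\gamma+v\alpha)L(x)-vL'(x)=e^{\alpha x}\int\Bigl(1-\prod_i\psi(x-\log s_i)\Bigr)\nu''(ds).
\end{equation}
The product $\prod_i\psi(x-\log s_i^*)$ is positive for some $x$. Otherwise $\gamma u-vu'\ge1$ everywhere, which is impossible since $u$ decreases to $0$. After a translation we therefore have $\sum_jj^{-3}L(j\log2)<\infty$. Put $K=2/(1-\alpha)$ and
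\[
E(x)=2e^{-x}+\int_{y>Kx}L(x+y)\Lambda_*(dy).
\]
Since $L(x+h)\le e^{\alpha h}L(x)$ for $h\ge0$, the convergence of the last series implies that $L(x)=O(x^3)$ and $E(x)=O(1)$ as $x\to\infty$.

The atoms of $\nu_0$ with $2^k\log2>Kx$ have total mass at most $2e^{-2x}$. For the other atoms of $\nu''$ we use $1-\prod\psi\le\sum u$. Then \eqref{Leq} gives, for $x>0$,
\[
\mathcal DL(x):=\Lambda((Kx,\infty))L(x)-vL'(x)-\int_{y\le Kx}\{L(x+y)-L(x)\}\Lambda(dy)\le E(x).
\]
Now $\Lambda((Kx,\infty))$ is of order $1/\log x$, whereas $\int_{y\le Kx}y\Lambda(dy)=O(x/\log^2x)$. So, for each real $\beta$, the function $\mathcal D(x^\beta)$ is eventually positive and of order $x^\beta/\log x$.

We claim that $E(x)=O(x^{\beta-1/2})$ implies $L(x)=O(x^\beta)$. Indeed, there is then an $x_1$ such that, for every $\eps>0$, the function $g=L-x^\beta-\eps x^4$ satisfies $\mathcal Dg<0$ on $[x_1,\infty)$. Since $g\to-\infty$, it attains its maximum on this half-line. At a maximum point we have $g'\le0$, so a positive maximum would give $\mathcal Dg>0$. Hence $g\le0$, and letting $\eps\downarrow0$ proves the claim.

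Taking $\beta=1/2$ gives $L(x)=O(x^{1/2})$, and so $E(x)=O(x^{-3/2})$. Taking $\beta=-1$ then gives $L(\infty)=0$. Also $L(-\infty)=0$ and $L>0$. At the rightmost point $x$ at which $L$ is maximal, \eqref{Leq} yields
\[
(\gamma+v\alpha)L(x)\le\int L(x+y)\Lambda(dy)<\Lambda(\R)L(x).
\]
This is a contradiction, and part (i) is proved.\qed

\subsection{A continuum of waves}

\paragraph{The dislocation measure.}
Fix $\alpha\in(0,1]$. A dislocation of \emph{type} $k\ge1$ produces $n_k$ \emph{small pieces} of relative mass $n_k^{-1/\alpha}$ and one \emph{remainder} of relative mass $r_k=1-n_k^{1-1/\alpha}$. The remainder is absent when $\alpha=1$. Type $k$ occurs at rate $q_k$, where
\[
q_1=1,\qquad q_{k+1}=4^k/n_k .
\]
Write $\Sigma_k(\beta)=n_k^{1-\beta/\alpha}+r_k^\beta$, so that $\Sigma_k(\alpha)=1+r_k^\alpha\le2$.

The integers $n_k$ are chosen inductively. Given $n_1,\ldots,n_{k-1}$, first pick $\beta_k\in(0,\alpha)$ with
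\begin{equation}\label{betak}
\sum_{j<k}q_j\Bigl(\Sigma_j(\beta_k)-1-\frac{\beta_k}\alpha r_j^\alpha\Bigr)-\frac{\beta_k}\alpha q_k\le-\frac{q_k}2 .
\end{equation}
This is possible because the left-hand side tends to $-q_k$ as $\beta_k\uparrow\alpha$. Then pick a prime $n_k$, larger than the previous ones, such that
\begin{equation}\label{nk}
8^kn_1\cdots n_{k-1}\,n_k^{\beta_k/\alpha-1}\le q_k\qquad\text{and}\qquad q_k\log n_k\ge1 .
\end{equation}
The first condition gives $q_{k+1}\le2^{-k}q_k$, so $\gamma=\sum_kq_k$ is finite. The second gives $\sum_kq_k\Sigma_k(\beta)=\infty$ for $\beta<\alpha$. Hence
\[
\up=\alpha-1,\qquad \alpha c_\up=-\sum_kq_kr_k^\alpha>-\infty .
\]
The martingale $W(t,\up)$ is constant if $\alpha=1$, and is uniformly integrable by Lemma \ref{Lend} if $\alpha<1$.

From now on fix $c\le c_\up$ and $\theta>\alpha$. Constants may depend on $c$ and $\theta$, but not on $k$. Note that $\kappa<0$ on $(\alpha,\infty)$.

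\paragraph{Pruned trees.}
As $\nu$ is finite, the fragmentation is described by a genealogical tree in which each fragment lives for an exponential time of rate $\gamma$. If a fragment of mass $y$ dislocates at time $t$, give this dislocation $e$ the weight $w_e=ye^{ct}$. Let $\mathcal T_k$ be the tree obtained by discarding the small pieces of all dislocations of type at least $k$, together with their descendants. Define
\[
A_k=\sum_{e\in\mathcal T_k\text{ of type }k}w_e^\theta,\qquad B_k=\sum_{e\in\mathcal T_k\text{ of type }k+1}w_e^\theta .
\]
For $\beta>0$ put
\[
\kappa_k(\beta)=c\beta+\sum_{j<k}q_j(\Sigma_j(\beta)-1)+\sum_{j\ge k}q_j(r_j^\beta-1),
\]
so that $c\beta-\gamma\le\kappa_k(\beta)\le\kappa(\beta)$. If $\kappa_k(\beta)<0$, summing over generations gives
\begin{equation}\label{mom}
\E\sum_{e\in\mathcal T_k\text{ of type }j}w_e^\beta=\frac{q_j}{\gamma-c\beta}\sum_{n\ge0}\Bigl(1+\frac{\kappa_k(\beta)}{\gamma-c\beta}\Bigr)^n=\frac{q_j}{-\kappa_k(\beta)} .
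\end{equation}
In particular, $C^{-1}q_k\le\E A_k\le Cq_k$.

Let $\tau$ be the time of the first dislocation and $s$ its proportions. Then
\begin{equation}\label{rec}
A_k=e^{c\theta\tau}\Bigl(\one_{\{\text{the first type is }k\}}+\sum_{i\text{ kept in }\mathcal T_k}s_i^\theta A_k^{(i)}\Bigr),
\end{equation}
with independent copies $A_k^{(i)}$. Squaring and using $\sum_is_i^\theta\le2$, we get
\begin{equation}\label{second}
\E A_k^2\le\frac{q_k(1+4\E A_k)+4\gamma(\E A_k)^2}{-\kappa(2\theta)}\le Cq_k .
\end{equation}
To justify this, prove the bound by induction for the sum over the first $n$ generations, and let $n\to\infty$.

Next, $c\alpha\le-\sum_{j\le k}q_jr_j^\alpha$, and by concavity $r_k^{\beta}-1-(\beta/\alpha)r_k^\alpha\le-\beta/\alpha$ for $\beta<\alpha$. With \eqref{betak}, these give $\kappa_k(\beta_k)\le-q_k/2$. Since $\beta_k<\theta$, subadditivity and \eqref{mom} yield
\begin{equation}\label{Bk}
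\E B_k^{\beta_k/\theta}\le2q_{k+1}/q_k .
\end{equation}

\paragraph{Convergence.}
A dislocation of $\mathcal T_{k+1}$ either belongs to $\mathcal T_k$, or descends from exactly one small piece of a type $k$ dislocation of $\mathcal T_k$. Therefore
\[
A_{k+1}=B_k+\sum_{e\in\mathcal T_k\text{ of type }k}w_e^\theta\,n_k^{-\theta/\alpha}\sum_{i=1}^{n_k}A_{k+1}^{(e,i)},
\]
where, given $\mathcal T_k$, the $A_{k+1}^{(e,i)}$ are independent copies of $A_{k+1}$. Define
\[
a_1=1,\qquad a_{k+1}=a_kn_k^{1-\theta/\alpha}\E A_{k+1},\qquad V_k=A_k/a_k .
\]
Then
\begin{equation}\label{Vk}
V_{k+1}=D_kV_k+B_k/a_{k+1}.
\end{equation}
Here $D_k$ is the average, with weights $w_e^\theta/A_k$, of the variables $\xi_e=(n_k\E A_{k+1})^{-1}\sum_iA_{k+1}^{(e,i)}$, and we set $D_k=1$ if $A_k=0$. Each $\xi_e$ has mean $1$ and, by \eqref{second}, variance at most $C/(n_kq_{k+1})=C4^{-k}$. Hence
\begin{equation}\label{Dk}
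\E\bigl(|D_k-1|\bigm|\mathcal T_k\bigr)\le C2^{-k}.
\end{equation}
Since $n_j\E A_{j+1}\ge4^j/C$, there is a $C'\ge1$ such that $2^{-k}a_{k+1}\ge(n_1\cdots n_k)^{-\theta/\alpha}/C'$ for all $k$. Markov's inequality, \eqref{Bk} and \eqref{nk} now give
\[
\P(B_k>2^{-k}a_{k+1})\le C'(n_1\cdots n_k)^{\beta_k/\alpha}\frac{2\cdot4^k}{n_kq_k}\le2C'2^{-k}.
\]
So $\sum_k|D_k-1|$ and $\sum_kB_k/a_{k+1}$ are almost surely finite. By \eqref{Vk}, $V_k$ converges almost surely to a finite limit $W=W_{\theta,c}$.

The limit is not identically zero. The $\sigma$-fields generated by the $\mathcal T_k$ increase. So for large $k_0$, \eqref{Dk} shows that the event $\{\sum_{k\ge k_0}|D_k-1|<1\}$ has conditional probability at least $1/2$ given $\mathcal T_{k_0}$. On this event $\prod_{k\ge k_0}D_k>0$. Since $W\ge V_{k_0}\prod_{k\ge k_0}D_k$ and $\P(V_{k_0}>0)>0$, we conclude that $\P(W>0)>0$.

\paragraph{The waves.}
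Once $k$ exceeds the type of the first dislocation, the indicator in \eqref{rec} vanishes and all of the finitely many pieces are kept. Dividing by $a_k$ and letting $k\to\infty$, we obtain
\begin{equation}\label{fix}
W=e^{c\theta\tau}\sum_is_i^\theta W^{(i)}\qquad\text{almost surely}.
\end{equation}
There are always at least two pieces, so $\P(W=0)\le\P(W=0)^2$. Thus $W>0$ almost surely. By \eqref{fix}, the smooth nonconstant function $\psi=\psi^{\theta,c}$ satisfies \eqref{first}. Hence it is a wave of speed $c$, also when $c=0$.

To distinguish these waves, we recover $W$ from $\psi$, as in \cite[Section 6]{ABM}. For a fragment $f$ of mass $y$ born at time $t$, put $z_f=-\log y-ct$. Iterate \eqref{fix} $n$ times and condition on the first $n$ generations. Since $W$ is a function of the tree, martingale convergence gives
\[
\exp\{-e^{-\theta x}W\}=\lim_{n\to\infty}\prod_{f\text{ in generation }n}\psi(x+z_f)\qquad\text{almost surely}.
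\]
So if $\psi^{\theta,c}=\psi^{\theta',c}(\cdot+h)$, then $e^{-\theta x}W_{\theta,c}=e^{-\theta'(x+h)}W_{\theta',c}$ almost surely for each $x$. This forces $\theta=\theta'$. When $c=c_\up$, the variable $\Delta_\up$ satisfies \eqref{fix} with $\alpha$ in place of $\theta$, so the same argument separates $\psi_\up$ from all the $\psi^{\theta,c}$.

\paragraph{The martingale property.}
Let $\phi_t(x)=\E\prod_i\psi(x-\log X_i(t)-ct)$. By the fragmentation property, it suffices to show that $\phi_t=\psi$. Iterating \eqref{fix} and using the lack of memory of the lifetimes, we have $W\ge\sum_i(X_i(t)e^{ct})^\theta W^{(i)}$, where the $W^{(i)}$ are now independent copies attached to the fragments alive at time $t$. Hence $\psi\le\phi_t\le1$. Put
\[
\rho(t)=\sup_{r\le t}\sup_x\frac{\phi_r(x)-\psi(x)}{u(x)}\in[0,1].
\]
Conditioning on the first dislocation and subtracting the corresponding identity for $\psi$, which follows from \eqref{first}, we get
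\[
\phi_t(x)-\psi(x)=\int_0^te^{-\gamma r}\int\Bigl\{\prod_i\phi_{t-r}(x-cr-\log s_i)-\prod_i\psi(x-cr-\log s_i)\Bigr\}\nu(ds)\,dr .
\]
For $b_i\in[0,1]$, the map $\rho\mapsto\prod_i(b_i+\rho(1-b_i))$ is convex on $[0,1]$. So the expression in braces is at most $\rho(t-r)(1-\prod_i\psi(x-cr-\log s_i))$. The form of $\psi$ gives $\psi'\le\theta u$. Hence, by \eqref{TW}, for $y\ge x$,
\[
\int\Bigl(1-\prod_i\psi(y-\log s_i)\Bigr)\nu(ds)=\gamma u(y)+|c|\psi'(y)\le(\gamma+|c|\theta)u(x).
\]
Thus $\rho(t)\le(\gamma+|c|\theta)\int_0^t\rho(r)dr$, and Gronwall's lemma gives $\rho\equiv0$. This completes the proof of Theorem \ref{T3}.\qed

\begin{proof}[Proof of Corollary \ref{C1}]
Take $\alpha=1$ and $c=0$ above, and let $\P(N=n_k)=q_k/\gamma$. The $n_k$ are distinct primes, so $\log N$ is nonlattice. For $\theta>1$, the function $f(t)=\psi^{\theta,0}(-\log t)$ is the survival function of a law on $(0,\infty)$. Equation \eqref{TW} says that $f(t)=\E f(t/N)^N$, which is the required distributional identity. Changes of scale correspond to translations, and the exponential laws correspond to the translates of $\psi_0$.
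\end{proof}

\end{document}
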